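\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\half{{\textstyle\frac12}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\Large\bf An AdS/dS duality for particles of arbitrary spin and mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}
\centerline{\large\bf Abstract}
\vspace{0.5cm}

Euclidean AdS and dS spaces of dimension $d+1$ are hyperboloids in the same flat space. Siopsis observed that exchanging the coordinates and momenta of that space turns a tachyonic scalar on the first into a massive scalar on the second, and left the inclusion of spin open. We construct the duality explicitly for tensors and tensor-spinors of any Young symmetry, for any mass and any $d\ge2$. It is the flat Fourier transform, which we evaluate exactly. It maps regular AdS modes one-to-one onto the positive-frequency modes of the Euclidean vacuum. On the continuous spectrum it is unitary up to a factor that depends only on mass and statistics, and is a pure number for fermions. We also find the dS norm of every mode in closed form. This determines exactly which bosonic AdS fields have a dual without negative norms, including the massless and partially massless cases.

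\newpage

Euclidean anti-de Sitter (EAdS) space and de Sitter (dS) space share their isometry group, and it is tempting to carry results from one to the other, as in the dS/CFT proposal~\cite{strominger}. The transfer is delicate. The inner products differ, and the AdS propagator does not continue to the two-point function of a dS vacuum~\cite{bms}. Siopsis~\cite{siopsis} suggested another route. Both spaces are hyperboloids in a flat space of dimension $d+2$, and when the coordinates of that space are exchanged with their momenta, a tachyonic scalar on EAdS becomes a massive scalar on dS. He supported this by matching wave equations and Green functions. The transformation itself was not given, and its extension to other modes and to spin was left open.

Several related results are available. For scalars, Strichartz analyzed hyperboloids with the flat Fourier transform~\cite{str73}, and a Radon-type map from dS to EAdS was constructed in~\cite{bbm}. Fourier transforms of bulk-to-boundary propagators on a fixed mass shell give the conformal primary wavefunctions of~\cite{ps}, which are also known for totally symmetric spins~\cite{lz}. The Euclidean vacuum is characterized by analyticity in a complex neighborhood of EAdS~\cite{bm}. Frahm, Neeb and \'Olafsson~\cite{fno} showed that boundary values from this domain realize every irreducible unitary representation of $SO_0(1,d+1)$ in a vector bundle over dS. Sleight and Taronna~\cite{st} related dS and EAdS propagators for symmetric tensors. Norms of dS modes were computed by Higuchi for symmetric tensors~\cite{higuchi} and by Letsios for spins $\frac12,\frac32,\frac52$~\cite{letsios}. For mixed symmetry, unitarity has been inferred by matching fields to the known list of unitary representations~\cite{bbb,hinter}.

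Here we construct the exchange of coordinates and momenta for all spins and masses, and compute its effect on the inner products. We take $d\ge2$, unit radii and signature $(-+\dots+)$, so that EAdS is $H=\{X^2=-1,\ X^0>0\}$ and dS is $\{P^2=1\}$. Let $\sigma=(\sigma_1,\dots,\sigma_p)$ be a Young diagram with $N$ boxes and $0\le p\le d/2$ rows. A boson ($f=0$) is a traceless tensor $\Phi_{A_1\dots A_N}$ of symmetry $\sigma$, antisymmetric in columns. A fermion ($f=\half$) also has a Dirac index and is $\gamma$-traceless. We use $\{\gamma_A,\gamma_B\}=2\eta_{AB}$, with $\gamma_0$ anti-Hermitian and $\gamma_i$ Hermitian. Every representation of the little group $Spin(d)$ is covered in this way.

The field equations in the embedding space~\cite{ambient} consist of the constraints
\be\label{con} X\cdot\Phi=0,\qquad \partial\cdot\Phi=0 \ee
on every index, and of the wave equation
\be\label{wave}
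\begin{array}{ll}
-\half L_{AB}L^{AB}\,\Phi=(\nu^2-d^2/4)\,\Phi & (f=0),\\[4pt]
\mathcal S\Phi\equiv\left(\half\gamma^{AB}L_{AB}-\frac{d+1}2\right)\Phi=\nu\,\Phi & (f=\half),
\end{array}
\ee
where $L_{AB}=X_A\partial_B-X_B\partial_A$. They are unchanged if $\Phi$ is multiplied by a function of $X^2$, so they may be read on either hyperboloid. For bosons, with $m^2=\nu^2-d^2/4$, they give $(\nabla^2+N)\Phi=m^2\Phi$ on $H$ and $(\nabla^2-N)\Phi=-m^2\Phi$ on dS. For fermions, a real dS Dirac mass $\mu$ corresponds to $\nu=i\mu$. We set
\be \alpha=\nu+f,\qquad \delta=d/2+\alpha .\ee
A {\em mode} is a smooth solution whose images under the rotation group $K$ span a finite-dimensional space. We take $K=O(d+1)$ for bosons and $K=Spin(d+1)$ for fermions.

The reason to expect a duality for any spin is simple. Exchanging $X$ and $P$ leaves $L_{AB}$ and the algebraic conditions intact, and it exchanges the two constraints~(\ref{con}) with each other. To make this precise, let $\Phi_s$ be the extension of $\Phi$ that is homogeneous of degree $s-d-2$ inside the forward cone and zero outside, and define
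\be\label{ft}
\widehat\Phi(P)=(2\pi)^{-(d+2)/2}\int d^{d+2}X\,e^{iP\cdot X}\,\Phi_s(X).
\ee
The parameter $s$ is the ordering ambiguity in the constraint $X\cdot P=0$ of~\cite{siopsis}. Symmetric ordering gives $s=d/2+1$.

Write $X=(\cosh r,\,n\sinh r)$ and $P=(\sinh t,\,n\cosh t)$, with $n\in S^d$, and let $\Lambda=\gamma^0\slashed n$, a Hermitian matrix with $\Lambda^2=1$. The Klein--Gordon and Dirac products on dS are
\be\label{ip}
(\Psi_1,\Psi_2)=\cosh^dt\int dn\left\{
\begin{array}{ll}
i\,(\Psi_1^*\cdot\partial_t\Psi_2-\partial_t\Psi_1^*\cdot\Psi_2) & (f=0),\\[3pt]
\Psi_1^\dagger\cdot e^{t\Lambda}\,\Psi_2 & (f=\half),
\end{array}\right.
\ee
where the dot contracts tensor indices with $\eta$. On $H$, the modes with $\nu=i\mu$ form the continuous spectrum. Their norm, which is the coefficient of the delta function in $\mu$, is~\cite{str89}
\be\label{hnorm}
\|\Phi\|^2=\lim_{r_0\to\infty}\frac{\pi}{r_0}\int_{r<r_0}d{\rm vol}\;\Phi^\dagger\cdot e^{2fr\Lambda}\,\Phi .
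\ee
Our result consists of four statements.

\medskip\noindent
{\bf (a)} Let $\nu\in\mathbb C$ and $\Re s>d/2+|\Re\alpha|$. For every mode $\Phi$ and $P^2=1$,
\be\label{main}
\widehat\Phi(P)=\lambda\,\Phi(iP),\qquad
\lambda=\frac{2^{s-d/2-2}}{\pi}\,\Gamma\Big(\frac{s-d/2+\alpha}2\Big)\Gamma\Big(\frac{s-d/2-\alpha}2\Big).
\ee
This map commutes with the isometry generators. It is a bijection from the modes on $H$ onto the positive-frequency modes of the Euclidean vacuum. If $\delta\notin\mathbb Z$, including the second sheet of $X^2=-1$ makes it a bijection onto all dS modes.

\medskip\noindent
{\bf (b)} For symmetric ordering and $\nu=i\mu$, with $\mu$ real (and nonzero for bosons),
\be\label{iso}
(\widehat\Phi,\widehat\Phi)=\frac\mu\pi\tanh\frac{\pi\mu}2\;\|\Phi\|^2\quad(f=0),\qquad
(\widehat\Phi,\widehat\Phi)=\frac1{2\pi}\,\|\Phi\|^2\quad(f=\half),
\ee
whatever $\sigma$ and $d$ may be. After a rescaling, the duality therefore extends to a unitary map between the two Hilbert spaces.

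\medskip\noindent
{\bf (c)} For every $\nu$, the modes are spanned by solutions $\Phi_u$ constructed below. They are labeled by boundary data $u$ on $S^d$ belonging to Young diagrams $\kappa$ with
\be\label{inter}
\kappa_1\ge\sigma_1\ge\kappa_2\ge\dots\ge\sigma_p\ge\kappa_{p+1}\ge0 .
\ee
If $2p=d$, one must add $\kappa_{p+1}\le1$ for bosons and $\kappa_{p+1}=0$ for fermions. Let $\Psi_u(P)=\Phi_u(iP)$, let $h_k$ be the height of the $k$-th column of $\sigma$, and put $\nu_k=d/2+f+k-h_k-1$. Modes with different $\kappa$ are orthogonal, and
\be\label{norm}
(\Psi_{u_1},\Psi_{u_2})=2^{d+2-2f}\pi^{d+1}\,
\frac{\prod_k'\,(\nu_k^2-\nu^2)}{\Gamma(\kappa_1+\frac d2+f+\nu)\,\Gamma(\kappa_1+\frac d2+f-\nu)}\;\langle u_1,u_2\rangle .
\ee
The product runs over the columns of $\sigma$ that have the same height in $\kappa$, and $\langle\ ,\ \rangle$ is the $L^2$ product on $S^d$. The second mode has parameter $\nu$ and the first has $-\bar\nu$. They solve the same equation when $\nu^2$ is real (bosons) or $\nu$ is imaginary (fermions).

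\medskip\noindent
{\bf (d)} For a boson with real $m^2$, the dual norm is positive definite if $m^2<-p(d-p)$. It is non-negative if
\be\label{pm}
|\nu|=d/2-p+k-1,\qquad k=1,\dots,\sigma_p
\ee
(any $k\ge1$ when $p=0$), and the null modes are then those with $\kappa_{p+1}<k$. For all other masses it takes both signs. For a fermion, the dual norm is positive definite for every real Dirac mass.

\medskip
We begin the proof by reducing the transform to a scalar computation. Extend $\Phi$ off $H$ with degree $-\delta$. With $E=X\cdot\partial$, we have
\be
-\half L_{AB}L^{AB}=E(E+d)-X^2\,\Box,\qquad \slashed X\slashed\partial=E+\mathcal S+{\textstyle\frac{d+1}2},
\ee
so~(\ref{wave}) becomes $\Box\Phi=0$ or $\slashed\partial\Phi=0$. In both cases every Cartesian component of $\Phi$ is an eigenfunction of the {\em scalar} Laplacian on $H$, with eigenvalue $\alpha^2-d^2/4$. For a mode, each component is thus a finite sum of terms
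\be\label{comp}
F_l(X^0)\,Y_l(\vec X),\qquad
F_l(X^0)={}_2F_1\Big(l+\delta,\ l+d-\delta;\ l+\frac{d+1}2;\ \frac{1-X^0}2\Big),
\ee
where $Y_l$ is a harmonic polynomial of degree $l$. These terms are bounded by a constant times $(1+r)e^{(|\Re\alpha|-d/2)r}$, and are analytic for $X^0\notin(-\infty,-1]$.

Hence $\Psi(P)=\Phi(iP)$ is well defined. It is the continuation of $\Phi$ to $r=t+i\pi/2$, and it satisfies~(\ref{con}) and~(\ref{wave}) on dS by analyticity. The positive-frequency modes of the Euclidean vacuum are, by definition, those that continue regularly to the hemisphere $t=-i\theta$, $0\le\theta\le\pi/2$. The pole of this hemisphere has $iP^0=1$, so regularity says exactly that all components have the form~(\ref{comp}) with $X=iP$. Therefore $\Phi\mapsto\Psi$ is a bijection onto these modes.

To evaluate~(\ref{ft}), take $Z\in H$ and $\rho>0$. The average of a scalar eigenfunction over a geodesic sphere centered at $Z$ equals its value at $Z$ times a function of the radius, and this function depends only on the eigenvalue. The following identity may thus be checked on a single eigenfunction:
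\be\label{mean}
\int_H d{\rm vol}(X)\,e^{\rho Z\cdot X}\,\Phi(X)=2\,(2\pi/\rho)^{d/2}K_\alpha(\rho)\,\Phi(Z).
\ee
In Poincar\'e coordinates $(z,x)$, take the eigenfunction $z^\delta$ and the point $Z=(1,\vec0)$, for which $-Z\cdot X=(1+z^2+x^2)/2z$. The $x$ integral is Gaussian. It leaves $(2\pi/\rho)^{d/2}\int dz\,z^{\alpha-1}e^{-\rho(z+1/z)/2}$, which proves~(\ref{mean}).

Now integrate~(\ref{mean}) against $\rho^{s-1}d\rho$. The double integral converges absolutely for $\Re s>d/2+|\Re\alpha|$. Using the Mellin transform of $K_\alpha$ and homogeneity in $Z$, we find
\be\label{lap}
(2\pi)^{-(d+2)/2}\int d^{d+2}X\,e^{Z\cdot X}\,\Phi_s(X)=\lambda\,(-Z^2)^{-s/2}\,\Phi\big(Z/\sqrt{-Z^2}\big)
\ee
for $Z$ in the forward cone. Both sides continue analytically to $Z=(\zeta,i\vec P)$ with $\Re\zeta>0$. Indeed, $-Z^2=\zeta^2+\vec P^2$ avoids the negative axis there, and $\zeta/\sqrt{-Z^2}$ stays in the right half-plane. As $\zeta\to iP^0$, the left side tends to the Fourier transform of the tempered distribution $\Phi_s$, while the right side converges locally uniformly for $P^2\ne0$. At $P^2=1$ this gives~(\ref{main}), and $\lambda\neq0$.

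At $P=\pm Q$ with $Q\in H$, the same limit gives $\widehat\Phi(\pm Q)=e^{\mp i\pi s/2}\lambda\,\Phi(Q)$. The self-duality of EAdS noted in~\cite{siopsis} and the duality with dS are thus two restrictions of one transform, and both hold at every mass.

It remains to include the second sheet. Data $\Phi(-X)$ on the backward cone are mapped to $\lambda\Phi(-iP)$. Let $\delta\notin\mathbb Z$ and let $\Psi$ be any dS mode. By Gauss's formula for ${}_2F_1$ at argument $\half$, the Wronskian of $F_l(iP^0)$ and $F_l(-iP^0)$ is a nonzero multiple of $1/[\Gamma(l+\delta)\Gamma(l+d-\delta)]$. Each component therefore splits uniquely as $\Psi=\Psi_++\Psi_-$, with the two parts regular on opposite hemispheres. The splitting commutes with $L_{AB}$ and with constant matrices, so both parts obey~(\ref{wave}) and the algebraic conditions.

To check~(\ref{con}), extend $\Psi_\pm$ with degree $-\delta$, and put $v=P\cdot\Psi_\pm$ and $w=\partial\cdot\Psi_\pm$ on a given index. Then
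\be
L^{AB}\Psi_{\pm B}-\Psi_\pm^A=P^Aw-\partial^Av .
\ee
The left side vanishes for $\Psi$, and hence for $\Psi_\pm$. Taking the divergence and using $\Box v=2w$ gives $(d-1-\delta)w=0$. Contracting with $P$ gives $P^2w=(1-\delta)v$. Thus $v=w=0$, and each of $\Psi_\pm$ comes from one sheet. This proves (a).

Next we classify the modes on $H$. Extend $\Phi$ with degree $-\delta$ and put $X=(1,y)$. By $X\cdot\Phi=0$, each time index may be traded for a contraction with $y$, so the spatial components determine $\Phi$. Let $q$ be the order to which they vanish at $y=0$, and let $\tau\ne0$ be their $q$-th derivative there. This is a tensor on $\mathbb R^{d+1}$, with symmetry $\sigma$ in $N$ indices and symmetric in $q$ more. Components with time indices vanish to higher order, and $\partial_0$ does not lower the order of a homogeneous function. At lowest order, the trace, divergence and wave equations therefore say that $\tau$ is traceless ($\gamma$-traceless) on all $N+q$ indices.

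We use the following standard facts~\cite{gw}. By Pieri's rule and Weyl's construction, such tensors decompose as $\bigoplus T_\kappa$, where $T_\kappa$ has overall symmetry $\kappa$ and the sum is over the diagrams listed in (c) with $|\kappa|=N+q$. For bosons, $T_\kappa$ is irreducible under $K$. For fermions it is a sum of two irreducible representations of highest weight $\kappa+(\half,\dots,\half)$, with opposite signs of the last entry if $d$ is odd. These representations do not occur in tensors (tensor-spinors) of rank below $|\kappa|$. In rank $|\kappa|$ they occur only in the ($\gamma$-)traceless part of symmetry $\kappa$.

It follows that every mode is a sum of modes of definite type $\kappa$. Moreover, {\em a nonzero mode of type $\kappa$ vanishes at the origin to order exactly $q=|\kappa|-N$, and is determined by $\tau\in T_\kappa$.}

We now show that every $\tau$ occurs. Let $\xi=(1,n)$. A boundary datum $u(n)$ is a traceless tensor of symmetry $\sigma$ tangent to $S^d$. For fermions it is also $\gamma$-traceless and obeys $\slashed\xi u=0$, which means $\Lambda u=-u$. Let $B_\kappa$ be the space of data of type $\kappa$. Frobenius reciprocity and the interlacing rule for restriction from $d+1$ to $d$ dimensions give $\dim B_\kappa=\dim T_\kappa$. For $u\in B_\kappa$, form the usual superposition of bulk-to-boundary propagators,
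\be\label{poisson}
I_u(X)=\int dn\,(-X\cdot\xi)^{-\delta}\,U^{\otimes N}u(n),\qquad
(Ue)_A=e_A-\xi_A\,\frac{X\cdot e}{X\cdot\xi}.
\ee
The integrand is annihilated by contraction with $X$. Every derivative produces either $\xi$ or an index of $u$, and all contractions of these with each other, or with $\gamma^A$, vanish. So $I_u$ is a mode of type $\kappa$, entire in $\nu$.

At $X=(1,y)$, the spatial components of the integrand are $G_N[u]$, where
\be
G_N=(1-n\cdot y)^{-\delta}g^{\otimes N},\qquad g=(1-ny^T)^{-1}.
\ee
We have $\partial_i(1-n\cdot y)^{-\delta}=\delta\,(gn)_i(1-n\cdot y)^{-\delta}$ and $\partial_i(ge)_j=(ge)_i(gn)_j$. Placing the derivative index in slot $N+1$, we obtain
\be
\partial\,G_N[u]=(\delta+J_{N+1})\,G_{N+1}[u\otimes n],
\ee
where $J_b=\sum_{a<b}(a\,b)$ is the Jucys--Murphy sum of transpositions. By iteration, the $q$-th derivative of $I_u$ at the origin is
\be
\prod_{a=1}^q(\delta+J_{N+a})\;\tau_u,\qquad \tau_u=\int dn\;u(n)\otimes n^{\otimes q}.
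\ee
The tensor $\tau_u$ has type $\kappa$ and rank $|\kappa|$, so it lies in $T_\kappa$. On Young's basis, $J_b$ acts as $k-j$ when the box $b$ is in row $j$ and column $k$~\cite{ov}. The product therefore acts on $T_\kappa$ as the number
\be\label{Q}
Q_\kappa=\prod_{j=1}^{p+1}\ \prod_{k=\sigma_j+1}^{\kappa_j}(\delta+k-j),\qquad \sigma_{p+1}=0 .
\ee

The behavior of $I_u$ at infinity can also be found exactly. Call a component {\em tangential} if all its tensor indices lie along $S^d$. At the point $(r,n_0)$ we have $-X\cdot\xi=e^{-r}+\half|n-n_0|^2\sinh r$. Parametrize $n$ by a vector $x\perp n_0$ pointing towards it, with $|n-n_0|=2e^{-r}|x|$. As $r\to\infty$,
\be
-X\cdot\xi\simeq e^{-r}(1+x^2),\qquad dn\simeq2^de^{-dr}d^dx,
\ee
and the tangential part of $U$ tends to $1-2xx^T/(1+x^2)$. That part is bounded, because $U$ preserves lengths. For $\Re\alpha>0$, dominated convergence shows that the tangential part of $e^{(d/2-\alpha)r}I_u$ tends to $2^d\,C\,u(n_0)$, where
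\be
C=\int d^dx\,(1+x^2)^{-\delta}\Big(1-\frac{2xx^T}{1+x^2}\Big)^{\otimes N}.
\ee

By Schur's lemma, $C$ is a number on the traceless $O(d)$ tensors of symmetry $\sigma$. It is the same number for fermions, since it does not act on the spinor index. To compute it, take the highest weight vector $\bigotimes_k(e_1\wedge\dots\wedge e_{h_k})$, where $e_j$ is a null vector in the plane $(x_{2j-1},x_{2j})$. Put $W_j=1+\sum_{i>2j}x_i^2$. A column of height $h$ contributes a determinant equal to $W_h/W_0$. Hence
\be\label{C}
C=\int d^dx\;W_0^{-\delta-\sigma_1}\prod_{j=1}^pW_j^{\sigma_j-\sigma_{j+1}}
=\frac{\pi^{d/2}\,\Gamma(\alpha)}{\Gamma(\delta-p)\prod_{j=1}^p(\delta+\sigma_j-j)} .
\ee
Here we integrated over the $p$ planes in turn, the $j$-th giving $\pi/(\delta+\sigma_j-j)$, and then integrated $W_p^{\,p-\delta}$ over the remaining $d-2p$ variables.

In particular, $I_u\ne0$ for $u\ne0$ and large $\delta$, which forces $\tau_u\ne0$. So $u\mapsto\tau_u$ is a bijection from $B_\kappa$ onto $T_\kappa$. Define
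\be \Phi_u^\nu=I_u/Q_\kappa ,\ee
whose $q$-th derivative at the origin is $\tau_u$ for all $\nu$. This function is entire in $\nu$. Indeed, the leading coefficient at a pole would be a nonzero mode of type $\kappa$ with $\tau=0$. The $\Phi^\nu_u$ therefore span the modes at every mass, including the masses at which~(\ref{poisson}) degenerates.

Uniqueness also relates $\nu$ to $-\nu$. The bosonic equations depend only on $\nu^2$. For fermions, $\slashed X$ preserves the constraints, anticommutes with $\mathcal S$, and equals $\gamma_0$ at the origin. Comparing leading terms, we find on $H$
\be\label{refl}
\Phi_u^{\nu}=\Phi_u^{-\nu}\quad(f=0),\qquad
\slashed X\,\Phi_u^{\nu}=\Phi_{u'}^{-\nu}\quad(f=\half),
\ee
where $u'(n)=(-1)^q\gamma_0u(-n)$, so that $\tau_{u'}=\gamma_0\tau_u$.

We can now compute the norms. For $\alpha\notin\mathbb Z$, the connection formula for~(\ref{comp}) gives
\be\label{series}
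\Phi_u^\nu=e^{(\alpha-d/2)r}(A_++\dots)+e^{(-\alpha-d/2)r}(A_-+\dots).
\ee
The brackets are power series in $e^{-2r}$ with coefficients holomorphic in $\nu$, and they converge for $\Re r>0$, $0\le\Im r\le\pi/2$. By~(\ref{Q}) and~(\ref{C}), the tangential part of $A_+$ is $c_\kappa(\nu)\,u$, where
\be\label{c}
c_\kappa(\nu)=2^d\pi^{d/2}\,\Gamma(\alpha)\,R_\kappa(\nu),\qquad
R_\kappa(\nu)=\frac{\prod_{j=1}^p\Gamma(\delta+\sigma_j-j)}{\prod_{j=1}^{p+1}\Gamma(\delta+\kappa_j-j+1)} .
\ee
This holds for $\Re\alpha>0$ and then, by analyticity, for all $\alpha\notin\mathbb Z$.\footnote{Up to normalization, $c_\kappa$ is a Harish-Chandra $C$-function, which is known for $Spin(n,1)$~\cite{ekm}. We have derived it in the normalization that is fixed at the origin, because~(\ref{refl}) requires it.}

Let $\nu=i\mu$, with $\mu\ne0$ for bosons, and put $\psi=e^{fr\Lambda}\Phi_u^\nu$. Then
\be\label{psi}
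\psi=e^{-dr/2}\left(e^{i\mu r}a_++e^{-i\mu r}a_-+O(e^{-r})\right),
\ee
and the tangential parts of $a_+$ and $a_-$ are $c_\kappa(i\mu)u$ and $c_\kappa(-i\mu)\tilde u$. For bosons this follows from~(\ref{refl}) and~(\ref{series}), with $\tilde u=u$. For fermions, apply~(\ref{series}) to the $\Lambda=-1$ part of $\Phi_u^\nu$, which gives $a_+$. Then apply it to the $\Lambda=-1$ part of $\slashed X\Phi_u^\nu=\gamma_0e^{r\Lambda}\Phi_u^\nu=\Phi_{u'}^{-\nu}$. Since $\gamma_0$ anticommutes with $\Lambda$, this gives $a_-$, which has $\Lambda=+1$, with $\tilde u(n)=(-1)^qu(-n)$.

The constraint $X\cdot\Phi=0$ implies $\xi\cdot a_\pm=0$ on every index. As $\xi$ is null, only the tangential parts contribute to contractions. Therefore
\be
\int dn\,a_+^\dagger\cdot a_+=\int dn\,a_-^\dagger\cdot a_-=|c_\kappa(i\mu)|^2\langle u,u\rangle\equiv\mathcal A .
\ee
The cross terms in~(\ref{hnorm}) oscillate or vanish, and we get $\|\Phi_u\|^2=2^{1-d}\pi\mathcal A$.

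The products~(\ref{ip}) are conserved and dS invariant when the two modes have parameters $-\bar\nu$ and $\nu$. For bosons, this is the scalar statement applied to Cartesian components. For fermions, the current $\Psi_1^\dagger\cdot\gamma^0\gamma^A\Psi_2$ is conserved in the embedding space and has degree $-(d+1)$, so its projection is conserved on dS. We may thus evaluate~(\ref{ip}) at $t\to\infty$. Setting $r=t+i\pi/2$ in~(\ref{psi}) multiplies $a_\pm$ by $e^{\mp\pi\mu/2}$, apart from a phase, and the Dirac density is $\psi^\dagger\cdot\psi$. The result is
\be\label{late}
(\Psi_u,\Psi_u)=2^{-d}\mathcal A\times\left\{
\begin{array}{ll}2\mu\,(e^{\pi\mu}-e^{-\pi\mu})&(f=0),\\[3pt] e^{\pi\mu}+e^{-\pi\mu}&(f=\half).\end{array}\right.
\ee
All dependence on the spin sits in $\mathcal A$. Different $\kappa$ are orthogonal on both sides by rotational invariance, so for every mode
\be\label{ratio}
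\frac{(\Psi,\Psi)}{\|\Phi\|^2}=\frac{2\mu\sinh\pi\mu}\pi\quad(f=0),\qquad
\frac{(\Psi,\Psi)}{\|\Phi\|^2}=\frac{\cosh\pi\mu}\pi\quad(f=\half).
\ee
Symmetric ordering is allowed in~(\ref{main}), because $|\Re\alpha|=f<1$, and it gives $\lambda=1/(2\cos\frac{\pi\alpha}2)$. Thus $|\lambda|^{-2}$ is $4\cosh^2(\pi\mu/2)$ for bosons and $2\cosh\pi\mu$ for fermions. Together with~(\ref{ratio}), this proves (b).

To obtain (c), insert~(\ref{c}) in~(\ref{late}) and use $|\Gamma(i\mu)|^2=\pi/(\mu\sinh\pi\mu)$ and $|\Gamma(\half+i\mu)|^2=\pi/\cosh\pi\mu$. After polarization,
\be
(\Psi_{u_1},\Psi_{u_2})=2^{d+2-2f}\pi^{d+1}R_\kappa(\nu)R_\kappa(-\nu)\,\langle u_1,u_2\rangle .
\ee
Evaluated at $t=0$, with the first mode at $-\bar\nu$, the left side is entire in $\nu$. So is the right side, since
\be
R_\kappa(\nu)=\frac1{\Gamma(\delta+\kappa_1)}\prod_{j=1}^p\ \prod_{k=\kappa_{j+1}+1}^{\sigma_j}(\delta+k-j-1).
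\ee
The identity therefore extends from imaginary $\nu$ to all $\nu$. The double product runs over the columns $k$ of $\sigma$, of height $j$, to which $\kappa$ adds no box, and each factor equals $\nu_k+\nu$. This is~(\ref{norm}).

Statement (d) can be read off from~(\ref{norm}). The $\nu_k$ increase strictly with $k$, and the smallest is $\nu_1=d/2+f-p$. All factors are positive if $\nu^2<\nu_1^2$. This covers every real Dirac mass, and for bosons it is the condition $m^2<-p(d-p)$.

Now consider a boson with real $\nu\ge\nu_1$. For $k\le\sigma_p$, the $\nu_k$ are the values~(\ref{pm}). We use the same notation for $p=0$, with $k$ unbounded. Suppose first that $\nu$ equals one of these $\nu_k$. A mode with $\kappa_{p+1}<k$ then has a vanishing factor, which for $p=0$ is $1/\Gamma(\kappa_1+1-k)$. For the other modes every factor is positive.

Suppose instead that $\nu$ is none of them, and let $k\le\sigma_p$ be the largest index with $\nu_k<\nu$. If $p\ge1$, take $\kappa_1$ large and $\kappa_{j+1}=\sigma_j$ for $1\le j<p$. When $2p<d$, including the case $p=0$, the choice $\kappa_{p+1}=k$ gives a positive norm and $\kappa_{p+1}=k-1$ a negative one. When $2p=d$, the choices $\kappa_{p+1}=0$ and $\kappa_{p+1}=1$ give nonzero norms whose ratio is $\nu_1^2-\nu^2=-\nu^2$. This completes the proof.

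For scalars, (d) shows that the dual norm is positive definite precisely for the tachyonic masses considered in~\cite{siopsis}. Beyond them, it is non-negative only at $m^2=(k-1)(k-1+d)$. For $p=1$ we recover the Higuchi bound and the massless and partially massless points~\cite{higuchi}. For general $\sigma$, the norm singles out the gauge fields whose last block is activated, as expected from group theory~\cite{bbb}. When $2p=d$ and $k\ge2$, all modes are null, as they must be for a graviton in dS$_3$.

Formula~(\ref{norm}) also applies to fermionic gauge fields, which have imaginary Dirac mass. Let $d$ be odd, $p=(d-1)/2$ and $\nu=\nu_k=k$, with $1\le k\le\sigma_p$. By~(\ref{refl}), the invariant form $(\slashed P\Psi_{u_1},\Psi_{u_2})$ is given by~(\ref{norm}) with $u_1$ replaced by $-iu_1'$. The map $u\mapsto-iu'$ is a Hermitian involution. It acts on $\tau_u$ as $-i\gamma_0$, which is the chirality matrix of $Spin(d+1)$. Modes with $\kappa_{p+1}<k$ are null, and on the others the sign of the form is fixed by the chirality.

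On these remaining modes, the last entry of the highest weight is $\pm(\kappa_{p+1}+\half)$, of modulus at least $\frac32$. A boost generator is a vector of $K$ and changes it by at most one, so it cannot flip the chirality. The quotient by the null modes thus splits into two invariant subspaces, each with a definite norm. This extends the mechanism found by Letsios for spins $\frac32$ and $\frac52$ in dS$_4$~\cite{letsios} to every diagram with $(d-1)/2$ rows and every odd $d\ge3$.

The consequences for Green functions are immediate. For $\nu=i\mu$, the Euclidean two-point function is the sum of $\Psi\Psi^\dagger/(\Psi,\Psi)$ over an orthogonal basis, and the EAdS spectral kernel is the sum of $\Phi\Phi^\dagger/\|\Phi\|^2$. By~(\ref{ratio}), the first is, term by term, the continuation of the second multiplied by $\pi/(2\mu\sinh\pi\mu)$ for bosons and by $\pi/\cosh\pi\mu$ for fermions. For symmetric tensors this is the known relation~\cite{st}, and we see that it holds for any spin. The modes $\Psi(P)+e^a\Psi(-P)$ of the Mottola--Allen vacua~\cite{ma} are obtained by placing $e^a\Phi(-X)$ on the second sheet.

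In summary, exchanging coordinates and momenta in the embedding space gives an explicit duality between EAdS and dS for free fields of every spin and mass. One sheet of the EAdS hyperboloid corresponds to the Euclidean vacuum. On the continuous spectrum the two inner products agree up to the factor~(\ref{iso}), which is independent of the Young diagram and the dimension. At other masses, the norms~(\ref{norm}) decide whether the dual theory contains ghosts. The transform is nonlocal, and its action on interaction vertices remains to be studied.

\newpage
\end{document}
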